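\documentclass{ws-procs9x6-cpt22}
\usepackage{amsmath,amssymb}
\begin{document}

\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\n}{\mathbf{n}}

\title{On the constraints and degrees of freedom of gravity theories whose action is linear in spacetime curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hamilton's density is obtained in closed form for metric theories that are linear in the curvature and have arbitrary nondynamical coefficients. The theories in which no time derivative of the lapse or the shift appears, for any foliation, are shown to be exactly those that couple to the Ricci scalar, the Einstein tensor, and the double dual of the Riemann tensor. Dirac's algorithm is completed for this family. Generic data have $2+\kappa$ degrees of freedom, where $\kappa$ is the number of coordinates needed to write the coefficients; there is a single exception, which has four. The minimal gravitational Standard-Model Extension with $s^{ab}\neq0$ lies outside the family and generically has no constraints and ten degrees of freedom.
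\end{abstract}

\bodymatter

The hamiltonian formulation of general relativity (GR) explains why ten metric components carry only two degrees of freedom: the lapse and the shift are multipliers, and they enforce four first class constraints. It is natural to ask how much of this structure survives when GR is modified.

The question is particularly relevant for explicit Lorentz violation, where nondynamical coefficients are contracted with the curvature, as in the minimal gravitational Standard-Model Extension\cite{SME} (SME). Reyes and Schreck\cite{RS} studied the Hamiltonians of the $u$ and $s^{ab}$ sectors. O'Neal-Ault, Bailey, and Nilsson\cite{OBN} noticed that time derivatives of the lapse and the shift can appear, and they analyzed special cases; they later exhibited an extra mode in particular models and in the linearized theory.\cite{BON} Bonder\cite{Bonder} considered general coefficients, using a form of the action without such derivatives. He obtained Hamilton's density as a formal series and left open the constraint algebra and the classification of the constraints. In massive gravity, de Rham, Matas, and Tolley\cite{dRMT} used the absence of those derivatives and the lapse-shift Hessian as tests. They showed perturbatively that every new Lorentz invariant kinetic term built with a flat reference metric brings in a sixth mode.

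Four exact results, labeled (I)--(IV), are derived here. The first is a finite expression for Hamilton's density that includes the velocities of the lapse and the shift. The second counts the degrees of freedom of the minimal SME. The third finds all the theories in which those velocities are absent for every foliation. The fourth, which is the main result, classifies the constraints and counts the degrees of freedom of these theories. The coefficients are not required to be small, constant, or symmetric under any group.

The curvature conventions are those of Wald.\cite{Wald} Indexes $a,b,\ldots,h$ are abstract spacetime indexes, $i,j,\ldots$ are tangent to the slices, and Greek indexes take four values. A vector in the place of an index denotes contraction. A covariant spacetime tensor is pulled back to the slice whenever it enters a spatial expression. A centered dot is a full contraction, $\tr$ is the spatial trace, and $\odot$ is the symmetrized product. For symmetric tensors $a,b,c$, and for $T$ with the symmetries of the Riemann tensor,
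\begin{gather*}
(a\times b)^{ij}=\epsilon^{ipq}\epsilon^{jrs}a_{pr}b_{qs},\qquad [a,b,c]=a\cdot(b\times c),\\
\hat T^{ij}=\epsilon^{ipq}\epsilon^{jrs}T_{pqrs},\qquad \bar T_{ij}=h^{pq}T_{piqj},\\
(a\wedge b)_{cdef}=a_{ce}b_{df}+a_{df}b_{ce}-a_{cf}b_{de}-a_{de}b_{cf}.
\end{gather*}
The bracket $[a,b,c]$ is totally symmetric, and $\widehat{a\wedge b}=4a\times b$. Matter and boundary terms are left out.

Let $\Sigma_t$ be a spacelike foliation with unit normal $n^a$, induced metric $h_{ij}$, volume form $\epsilon_{ijl}$, derivative $D_i$, and Einstein tensor $G^{ij}$. The time flow is $t^a=Nn^a+N^a$, and $N^\mu=(N,N^i)$ collects the lapse and the shift. In adapted coordinates $n^\mu=(1,-N^i)/N$, an overdot is $\partial_t$, and the extrinsic curvature satisfies $\dot h_{ij}=2Nk_{ij}+2D_{(i}N_{j)}$. The covector $\xi=dt$ and the basis $e_\mu=(n,\partial_i)$ are also used.

The theories under consideration have the action
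\begin{equation}
S=\int d^4x\sqrt{-g}\,(P^{abcd}R_{abcd}-2\Lambda),\quad
P^{abcd}=-\tfrac14\epsilon^{abef}\epsilon^{cdgh}W_{efgh}.\label{S}
\end{equation}
Here $W$ has the symmetries of the Riemann tensor and is an arbitrary smooth function of the point and of the undifferentiated metric. Trading $P$ for $W$ loses no generality, and GR corresponds to $W=g\wedge g/4$. The Gauss, Codazzi, and Ricci relations give
\begin{align*}
P^{abcd}R_{abcd}={}&\hat W^{ij}\left(\Lie_nk_{ij}-k_{il}k^l_j-D_iD_jN/N\right)\\
&+4\epsilon^{ipq}\epsilon^{jrs}W_{\n irs}D_pk_{qj}+W_{\n i\n j}Z^{ij},
\end{align*}
where $Z=4G-2k\times k$. After integrating by parts, the Lagrange density is
\begin{align}
L={}&-k\cdot(\partial_t-\Lie_{\vec N})(\sqrt h\,\hat W)
+4\sqrt h\,k_{ij}\epsilon^{ipq}\epsilon^{jrs}D_p(NW_{\n qrs})\nonumber\\
&+N\sqrt h\left(W_{\n i\n j}Z^{ij}-\hat W^{ij}k_{il}k^l_j-D_iD_j\hat W^{ij}-2\Lambda\right).\label{L}
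\end{align}
Applying the chain rule to the first term yields
\begin{equation}
L=N\sqrt h\,(k\cdot Ak+2k\cdot B+C)+\sqrt h\,k\cdot M_\mu\dot N^\mu,\quad
M_\mu=-\frac{\partial\hat W}{\partial N^\mu}.\label{ABC}
\end{equation}
No velocities occur in $A$, $B$, $C$, or $M_\mu$. The symmetric map $A$ is algebraic in the metric and is linear in $W$ and $\partial W/\partial g$. The last term, of the type found in Ref.~\refcite{OBN}, is absent from Ref.~\refcite{Bonder}.

Define $p=\pi/\sqrt h-B$ and $w^\mu=\dot N^\mu/(2N)$, where $\pi^{ij}$ is conjugate to $h_{ij}$. Then $p=Ak+M_\mu w^\mu$, and the momenta conjugate to $N^\mu$ are $\pi_\mu=\sqrt h\,k\cdot M_\mu$. As in Ref.~\refcite{Bonder}, $A$ is assumed to be invertible. Its inverse requires no series: if $y^6+c_1y^5+\cdots+c_6$ is the characteristic polynomial of $A$, the Cayley-Hamilton theorem gives $\alpha\equiv A^{-1}=-(A^5+c_1A^4+\cdots+c_5)/c_6$. Eliminating $k=\alpha(p-M_\mu w^\mu)$,
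\[
z_\mu\equiv\pi_\mu/\sqrt h-M_\mu\cdot\alpha p=-\Delta_{\mu\nu}w^\nu,\qquad
\Delta_{\mu\nu}=M_\mu\cdot\alpha M_\nu .
\]
The Legendre transform is $2\pi^{ij}D_iN_j+N\sqrt h\,(k\cdot Ak+2k\cdot M_\mu w^\mu-C)$, and the first two terms in the parenthesis equal $p\cdot\alpha p-w^\mu\Delta_{\mu\nu}w^\nu$. This proves the first result.

\smallskip\noindent
(I) \emph{Where the rank of $\Delta$ is constant, there are $4-\mathrm{rank}\,\Delta$ primary constraints, namely $v^\mu z_\mu=0$ for $v\in\ker\Delta$. With $\Delta^+$ any generalized inverse of $\Delta$, Hamilton's density is}
\begin{equation}
\mathcal H=2\pi^{ij}D_iN_j+N\sqrt h\,\left(p\cdot\alpha p-z_\mu\Delta^{+\mu\nu}z_\nu-C\right).\label{H}
\end{equation}

Consider now the minimal SME, $P^{abcd}R_{abcd}=(1-u)R+s^{ab}R_{ab}+t^{abcd}R_{abcd}$, with the coefficients held fixed with upper indexes. Since $-\hat W^{ij}$ is the tangential part of $4P^{ibjd}n_bn_d$,
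\begin{align*}
-\hat W^{ij}={}&[N^2s^{00}-2(1-u)]h^{ij}-s^{ij}-2N^{(i}s^{j)0}\\
&-N^iN^js^{00}+4N^2t^{i0j0}.
\end{align*}
Hence $M_0^{ij}=2N(s^{00}h^{ij}+4t^{i0j0})$ and $M_l^{ij}=-2\delta_l^{(i}v^{j)}$, with $v^j=s^{0j}+N^js^{00}$. Suppose that $u\neq1$ and $s^{00}\neq0$, and take a shift with $v\neq0$. Up to an overall factor, the rescaling $g\to\lambda g$ is equivalent to $s\to\lambda s$, $t\to\lambda^2t$. As $\lambda\to0$, $\alpha$ becomes proportional to DeWitt's form, which is Lorentzian and makes $h^{ij}$ timelike. In the same limit, the span of the $M_\mu$ tends to the span of $h^{ij}$ and the tensors $X\odot v$. This space has four dimensions because $X\odot v$ has rank at most two, and it is nondegenerate because it contains a timelike vector. Thus $\det A$ and $\det\Delta$, which are rational in $(h_{ij},N^\mu)$, do not vanish identically. Moreover, the velocities with $k=0$ form a totally null subspace of the kinetic form, of dimension four. The second result follows.

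\smallskip\noindent
(II) \emph{In the minimal SME with $u\neq1$ and $s^{ab}\neq0$, on slices with $s^{ab}\xi_a\xi_b\neq0$, and for an open dense set of metrics, there are no constraints and there are ten degrees of freedom. The kinetic form has at least four eigenvalues of each sign, so the Hamiltonian is unbounded above and below.}

\smallskip
The next task is to find the theories with $M_\mu=0$ for every spacelike foliation. Fix a point, let the metric range over a connected open set, and put $F=W_{YVYV}$, which determines $W$. The variations of $N^\mu$ at fixed $h_{ij}$ are those of the form $\delta g=\xi\odot\theta$. Therefore the requirement is
\[
\epsilon^{abef}\epsilon^{cdgh}\xi_a\xi_c\,\delta W_{efgh}=0\quad\text{for}\quad\delta g=\xi\odot\theta .
\]
Being polynomial in $\xi$, it extends from timelike $\xi$ to all $\xi$. The tensors $\xi\odot\theta$ with $\xi(Y)=\xi(V)=0$ span those that vanish on the plane of $Y$ and $V$. Consequently, the $m$th derivative of $F$ in a direction $\delta g=\gamma$ is a homogeneous polynomial of degree $m$ in $\gamma_{YY}$, $\gamma_{YV}$, and $\gamma_{VV}$.

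The coefficients of this polynomial can be computed using tensors $\gamma$ whose only components are $\gamma_{00},\gamma_{01},\gamma_{11}$. They are thus rational in $Y$ and $V$, with a power of $Y^0V^1-Y^1V^0$ as denominator. By the same argument the denominator is a power of $Y^2V^3-Y^3V^2$, so they are polynomials. Their degree is $4-2m$, which means that they vanish for $m\geq3$. Hence $W$ is at most quadratic in $g$, and its homogeneous parts can be treated separately.

The constant part is arbitrary. Since $F$ is quadratic in each of $Y$ and $V$, its linear part is $a_{VV}g_{YY}-2b_{YV}g_{YV}+c_{YY}g_{VV}$, with $a$ and $c$ symmetric. Invariance under $V\to V+\lambda Y$ forces $a=b=c$. The quadratic part is a constant combination of $g_{YY}g_{VV}$ and $g_{YV}^2$, and it must vanish for $V=Y$. This leaves
\begin{equation}
W=\tfrac14(\phi\,g+\sigma)\wedge g+\tau,\label{W}
\end{equation}
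where $\phi$, $\sigma_{ab}$, and $\tau_{abcd}$ do not depend on the metric. Conversely, the pullback of Eq.~\eqref{W} clearly does not involve $N^\mu$.

For these theories, Eq.~\eqref{L} can be made fully explicit. Let $h_{ij}$ vary in its first term, and use $\hat W=(\phi h+\sigma)\times h+\hat\tau$ together with the three-dimensional identity $(\tr k)\hat W\cdot k-\hat W^{ij}k_{il}k^l_j=2[\bar W,k,k]$. The terms quadratic in $k$ add up to
\[
2[\bar W,k,k]-2[2\phi h+\sigma,k,k]-2W_{\n i\n j}(k\times k)^{ij}=-[U,k,k],
\]
where
\begin{gather}
U=\phi h+\sigma-\tfrac12(\tr\sigma)h-2\bar\tau+2E(n,n),\label{U}\\
E(X,Y)_{ij}=\tfrac14\sigma_{XY}h_{ij}+\tfrac12(\tau_{XiYj}+\tau_{XjYi}).\nonumber
\end{gather}
That is, $Ak=-U\times k$. The remaining terms give
\begin{equation}
C=\left(4E(n,n)-2\phi h-\sigma\right)\cdot G-D_iD_j\hat W^{ij}-2\Lambda\label{C}
\end{equation}
and $NB=B(Nn)$, where
\begin{equation}
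2B(X)^{ij}=-\hat W_X^{ij}+4\epsilon^{pq(i}\epsilon^{j)rs}D_p\left(\tau_{Xqrs}+\tfrac12\sigma_{Xr}h_{qs}\right).\label{B}
\end{equation}
Here $W_X$ is Eq.~\eqref{W} with $\phi$, $\sigma$, and $\tau$ replaced by their Lie derivatives along $X$. Under $X\to fX$, the derivatives of $f$ cancel between the two terms of Eq.~\eqref{B}. Thus $B(X)$ is algebraic in $X$, and $B=B(n)$. Lastly, $-U\times k$ is DeWitt's map for the metric $U_{ij}$, multiplied by $\det U/h$, so it is inverted as in GR. This proves the third result.

\smallskip\noindent
(III) \emph{The velocities $\dot N^\mu$ are absent for every spacelike foliation if and only if}
\begin{equation}
P^{abcd}R_{abcd}=\phi R-\sigma_{ab}\left(R^{ab}-\tfrac12Rg^{ab}\right)-\tau_{abcd}\,{}^*\!R^{*abcd},\label{family}
\end{equation}
\emph{where ${}^*\!R^{*abcd}=\epsilon^{abef}\epsilon^{cdgh}R_{efgh}/4$ and the coefficients are held fixed with lower indexes. In this case, with $\mathcal H_i=-2\sqrt h\,D_j(\pi^j_i/\sqrt h)$,}
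\begin{gather}
\mathcal H=N\sqrt h\,\mathcal F+N^i\mathcal H_i,\qquad\mathcal F=p\cdot\alpha p-C,\label{H2}\\
\alpha_{ijlm}=\frac{h}{\det U}\left(U_{i(l}U_{m)j}-\tfrac12U_{ij}U_{lm}\right).\label{alpha}
\end{gather}

For $\phi=1$ and $\sigma=\tau=0$, this is the Hamiltonian of GR. The couplings in Eq.~\eqref{family} are known from scalar-tensor and vector-tensor theories with second order equations;\cite{KTY,Horndeski} the content of (III) is that no others are possible. From here on, the theory is given by Eq.~\eqref{family}, with $\phi\neq0$ and $\det U\neq0$.

The primary constraints are $\pi_\mu=0$. The function $\mathcal F$ depends on $N^\mu$ only algebraically, through the four independent components $n^\mu$. The secondary constraints are therefore
\begin{equation}
\Phi\equiv\mathcal F-n^\mu\frac{\partial\mathcal F}{\partial n^\mu}=0,\qquad
\mathcal H_i-\sqrt h\,\frac{\partial\mathcal F}{\partial n^i}=0.\label{sec}
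\end{equation}
Their brackets with the $\pi_\mu$ are governed by the matrix
\[
\frac{\partial^2\mathcal H}{\partial N^\mu\partial N^\nu}=\frac{2\sqrt h}{N}\,\Theta(e_\mu,e_\nu),
\]
where $2\Theta$ is the Hessian of $\mathcal F$ with respect to $n$. Now, $\mathcal F$ is the stationary value in $k$ of $2\pi\cdot k/\sqrt h-\ell$, with $\ell=-[U,k,k]+2k\cdot B(n)+C$. Differentiating twice,
\begin{gather}
\Theta(X,Y)=J(X)\cdot\alpha J(Y)-Z\cdot E(X,Y),\label{Theta}\\
J(X)=B(X)-4k\times E(X,n)=J_0(X)-4\Gamma^\mu\times E(X,e_\mu).\label{J}
\end{gather}
Here $\Gamma^0_{ij}=k_{ij}$, the $\Gamma^l_{ij}$ are the Christoffel symbols of $h_{ij}$, and $J_0$ contains none of the $\Gamma^\mu$. The last equality follows by expanding $D_p$ in Eq.~\eqref{B}.

The rank of $\Theta$ is needed on the constraint surface, so $\Phi$ must be expressed in the same variables. From $\Phi=k\cdot\partial_k\ell+n\cdot\partial_n\ell-\ell$,
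\begin{align*}
\Phi={}&-[U+4E(n,n),k,k]+2k\cdot B(n)\\
&+\left(4E(n,n)+2\phi h+\sigma\right)\cdot G+D_iD_j\hat W^{ij}+2\Lambda .
\end{align*}
To evaluate the double divergence, expand $\sigma$ and $\tau$ in the one-forms $D_px^l$. These obey $D_jD_px^l=-\Gamma^l_{jp}$ and $\epsilon^{ipq}D_iD_jD_px^l=-\epsilon_j{}^l{}_mG^{qm}$. The result is
\[
D_iD_j\hat W^{ij}=\left(\sigma-(\tr\sigma)h-4\bar\tau\right)\cdot G-4[\Gamma^l,\Gamma^m,E(e_l,e_m)]+\cdots,
\]
where the omitted terms are at most linear in $\Gamma$ and contain no second derivatives of $h_{ij}$. With the same convention,
\begin{equation}
\Phi=\tfrac12U\cdot Z-4[\Gamma^\mu,\Gamma^\nu,E(e_\mu,e_\nu)]+\cdots.\label{Phi}
\end{equation}
At a point, $h$, $n$, $\Gamma^\mu$, $Z$, and the divergence of $\pi^{ij}$ can be chosen independently. The constraints \eqref{sec} fix that divergence, which does not enter $\Theta$, and they fix $U\cdot Z$. The $\Gamma^\mu$ and the other five components of $Z$ remain free.

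Let $\K_0$ be the space of vectors with $X^a\sigma_{ab}=0$ and $X^a\tau_{abcd}=0$. Along vector fields in $\K_0$, the Lie derivatives of $\phi$, $\sigma$, and $\tau$ are algebraic in $X$. Let $\K\subset\K_0$ be the subspace on which these derivatives vanish, and set $\kappa=4-\dim\K$. Cartan's identity $\iota_{[X,Y]}=[\Lie_X,\iota_Y]$ shows that $\K$ is integrable. Hence $\kappa$ is the least number of coordinates, counting their differentials, with which the coefficients can be written locally.

One case must be singled out. The coefficients are called \emph{degenerate} if $\sigma=0$ and $\tau_{XYXY}=\pm\omega_{XY}^2$ for an invertible two-form $\omega$. They are called \emph{symplectic} if, in addition, $d\phi=0$ and $d\omega=0$. The analysis takes place on the open dense set of points near which these properties do not change, and near which the dimensions of $\K_0$, $\K$, $\ker\sigma$, and $\ker\tau$ are constant. The word generic means outside a proper algebraic subset of the values, at the point, of $\xi$ and of the data allowed by Eq.~\eqref{sec}.

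It is clear from Eqs.~\eqref{B} and \eqref{Theta} that $\K\subset\ker\Theta$. It is now shown, in four steps, that generically $\ker\Theta=\K$ unless the coefficients are symplectic. Since $\Theta$ is rational in the free data, it suffices to do so for an open set of $(h,n)$. After multiplying $g$ by a large constant, it can thus be assumed that $U$ is definite and that, if $\sigma\neq0$, some $E(Y,Y)$ is invertible. Then $\alpha$ is Lorentzian up to a sign. Take generic $\Gamma$ and $Z$ on the constraint surface, so that the rank of $\Theta$ is maximal, and let $X\neq0$ belong to its kernel.

The first step is to prove that
\begin{equation}
E(X,X)=0,\quad E(X,V)=0,\quad\sigma_{XV}=0\quad\text{for all tangent }V.\label{step1}
\end{equation}
Keep $X$, $h$, and $n$ fixed, and vary $\Gamma$ and $Z$ on the constraint surface. Let $\Theta_1$ and $v$ be the restrictions of $\Theta$ and $\Theta(X,\cdot)$ to a fixed complement of the initial kernel. The rank cannot increase, so $\Theta(X,X)=v\cdot\Theta_1^{-1}v$ nearby. Since $v$ has at most three components and vanishes initially, the function $\Theta(X,X)$ has zero gradient there, and its Hessian has rank at most three.

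Varying $Z$ at fixed $U\cdot Z$ shows that $E(X,X)=cU$ for some number $c$. By Eq.~\eqref{Phi}, $\Theta(X,X)$ is then a polynomial in $\Gamma$ alone, with quadratic part
\begin{equation}
16\,\Omega\cdot\alpha\Omega-8c\,[\Gamma^\mu,\Gamma^\nu,E(e_\mu,e_\nu)],\qquad
\Omega=\Gamma^\mu\times E(X,e_\mu).\label{quad}
\end{equation}
For $\Gamma^\mu=X^\mu\gamma$, where $X=X^\mu e_\mu$, this equals $-24c^2[U,\gamma,\gamma]$. That form has rank six unless $c=0$. Hence $E(X,X)=0$.

With $c=0$, the rank of Eq.~\eqref{quad} is the rank of $\alpha$ on the space swept by $\Omega$. A Lorentzian form loses at most one unit of rank on a subspace, so this space has dimension at most four. Consequently, the tensors $\chi$ such that $\chi\times E(X,Y)=0$ for all $Y$ form a space of dimension at least two.

The equation $a\times b=0$ is easily solved by diagonalizing $a$. If $a$ is invertible, then $b=0$. If $a$ has rank two, with null vector $y$, then $b$ also annihilates $y$. Furthermore, $b$ is orthogonal to $a$ with respect to the $2\times2$ determinant, which is a nondegenerate quadratic form on the three-dimensional space of tensors that annihilate $y$.

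Every two-dimensional space of symmetric tensors contains an element of rank at least two. If the $E(X,Y)$ spanned two or more dimensions, they and the $\chi$ would therefore give two orthogonal planes in one such three-dimensional space, which is impossible. Hence $E(X,Y)=\eta(Y)Q$, with $\eta$ a covector and $Q$ singular. Setting $Y=V$ and contracting twice with $V$,
\[
\tfrac14\sigma_{XV}\,h_{VV}=\eta(V)\,Q_{VV}.
\]
The polynomial $h_{VV}$ is irreducible, and it cannot divide $Q_{VV}$ unless $Q=0$. Both sides must vanish, which proves Eq.~\eqref{step1}.

The second step is to solve Eq.~\eqref{step1}. If $\sigma_{XX}\neq0$, the condition $E(X,X)=0$ confines $h_{ij}$ to a three-parameter family, which is not generic. Thus $\sigma_{XX}=0$ and $\tau_{XiXj}=0$. Next, $X^a\sigma_{ab}$ is a multiple of $\xi_b$. For generic $\xi$, a nonzero multiple would require $\sigma$ to be invertible and $\sigma^{-1}(\xi,\xi)=0$, which is again not generic. Hence $X^a\sigma_{ab}=0$. The condition $E(X,V)=0$ and the cyclic identity then give $\tau_{Xijl}=0$.

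It follows that $X\in\K_0$ if $X$ is transverse to the slice. The same holds if $\ker\tau\neq0$, because a generic slice is transverse to $\ker\tau$. In the remaining case $\ker\tau=0$, $X$ is tangent, and $\hat\tau^{ij}\propto X^iX^j$. For this to happen with generic $\xi$, the polynomial matrix $\epsilon^{abef}\epsilon^{cdgh}\xi_a\xi_c\tau_{efgh}$ must have rank at most one for all $\xi$. By unique factorization it equals $q(\xi)y^b(\xi)y^d(\xi)$, with $q$ and $y$ polynomial. Since $y^b\xi_b=0$, the vector $y$ is not constant. Hence $q$ is constant, and $y$ is a linear and antisymmetric function of $\xi$. Dualizing, $\tau_{XYXY}=\pm\omega_{XY}^2$, where $\omega$ is invertible because $\ker\tau=0$. Then $X\propto\omega^{-1}\xi$, and $X^a\sigma_{ab}=0$ for generic $\xi$ forces $\sigma=0$.

In summary, $\ker\Theta\subset\mathcal N$, where $\mathcal N$ is the line through $\omega^{-1}\xi$ for degenerate coefficients and $\mathcal N=\K_0$ otherwise. For $X\in\mathcal N$, both $E(X,\cdot)$ and the parenthesis in Eq.~\eqref{B} vanish. Therefore $J(X)=B(X)=-\hat W_X/2$, which does not depend on $\Gamma$.

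The third step is to prove that $B(X)=0$. Equation~\eqref{Theta} now states that $B(X)\cdot\alpha J(Y)=0$ for all $Y$. In particular, $B(X)$ lies in the radical of $\alpha$ restricted to $B(\mathcal N)$. This radical is at most a line, and it is independent of $\Gamma$. Suppose that $B(X)\neq0$, and put $\chi=\alpha B(X)$. Then $\chi\cdot J(Y)$ vanishes for generic $\Gamma$, and hence for all $\Gamma$. By Eq.~\eqref{J}, $\chi\times E(Y,Y)=0$ for all $Y$.

If $\sigma\neq0$, some $E(Y,Y)$ is invertible, so $\chi=0$. If $\sigma=0$ and $\tau\neq0$, take $Y$ and $V$ tangent and contract twice with $\epsilon_{ipq}Y^pV^q$. This gives $\chi_{YY}\,\tau_{YVYV}=0$ identically, so $\chi=0$ on a generic slice. If $\sigma=\tau=0$, then $B(X)$ is proportional to $h^{ij}$, which is not null and cannot lie in the radical. Each case is contradictory. Hence $\ker\Theta$ consists exactly of the $X\in\mathcal N$ with $\hat W_X=0$.

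The fourth step is to solve $\hat W_X=0$. Suppose first that $\dim\K_0\geq3$. Then $\tau=0$ and $\sigma=\pm a\otimes a$, for a one-form $a$ that may vanish. The equation becomes $X(\phi)h\pm2a\odot\Lie_Xa=0$ on the slice. The second term has rank at most two, so $X(\phi)=0$. If $a\neq0$, the one-forms $\Lie_Xa$ span a space of dimension at most three. A generic $\xi$ neither belongs to it nor is parallel to $a$, so $\Lie_Xa=0$. Thus $X\in\K$.

Suppose next that $\dim\K_0\leq2$ and that the coefficients are not degenerate. For $X\in\K_0$ outside $\K$, the quantity $F_X=(W_X)_{YVYV}$ is a nonzero polynomial in $g$, $Y$, and $V$. This settles the matter if $\dim(\K_0/\K)\leq1$. Otherwise, let $X_1,X_2$ be a basis of $\K_0$, and assume that $\hat W_{X_1}$ and $\hat W_{X_2}$ are linearly dependent for all $\xi$ and $h$. Then $F_{X_1}/F_{X_2}$ has the same value on any two generic planes that lie in a common hyperplane. For a generic basis $Y_1,\ldots,Y_4$, it therefore agrees on the planes $(Y_1,Y_2)$, $(Y_2,Y_3)$, and $(Y_3,Y_4)$. The first and the last of these values depend on independent variables, so the ratio is constant. A nontrivial combination of $X_1$ and $X_2$ then lies in $\K$, which is a contradiction.

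Finally, for degenerate coefficients, extend $X$ by $\iota_X\omega=dt$, so that $\Lie_X\omega=\iota_Xd\omega$. Then $\hat W_X^{ij}=2X(\phi)h^{ij}+\beta^{(i}\beta'^{j)}$, where $\beta$ and $\beta'$ are nonzero multiples of the spatial duals of $\omega$ and $\iota_Xd\omega$. Here $\beta\neq0$, and $X$ is tangent. Comparing ranks, $\hat W_X=0$ if and only if $X(\phi)=0$ and the pullback of $d\omega$ vanishes. For generic $\xi$, this is the symplectic case. The conclusion is that the generic rank of $\Theta$ on the constraint surface is three for symplectic coefficients and $\kappa$ for all others.

Dirac's algorithm\cite{Dirac} can now be completed. Leave aside the symplectic case for the moment. If $\kappa=4$, the eight constraints are second class. They determine $N^\mu$ and $\pi_\mu$, no further conditions arise, and six degrees of freedom remain.

If $\kappa\leq3$, a generic slice is transverse to $\K$. There are then coordinates $(t,x^I,x^A)$, with $I$ taking $\kappa$ values, in which $\partial_t$ and the $\partial_A$ span $\K$. In these coordinates $\mathcal F$ has no explicit time dependence, and it depends on $n$ only through $n^I=-N^I/N$. Using $(N,N^A,n^I)$ as variables,
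\[
\mathcal H=N\mathcal C+N^A\mathcal H_A,\qquad\mathcal C=\sqrt h\,\mathcal F-n^I\mathcal H_I .
\]
The momenta of the $n^I$ and the conditions $\partial\mathcal C/\partial n^I=0$ are $2\kappa$ second class constraints, because $\Theta$ has rank $\kappa$. They eliminate the $n^I$ algebraically and leave the brackets of the other variables unchanged.

The algebra of $\mathcal C$ and $\mathcal H_A$ follows from Noether's identity, a standard device that was recently used in the same way for $f(Q)$ gravity.\cite{Hu} The action is invariant under every vector field $fn+\vec f$ that lies in $\K$. This means that $f$ and $f^A$ are arbitrary and that $f^I=-fn^I$. The multipliers change by\cite{PSS}
\begin{align*}
\delta N&=\dot f+f^i\partial_iN-N^i\partial_if,\\
\delta N^A&=\dot f^A+[\vec f,\vec N]^A+h^{Aj}(f\partial_jN-N\partial_jf).
\end{align*}
Impose Hamilton's equations for $h_{ij}$ and $\pi^{ij}$, with arbitrary multipliers, but do not impose $\mathcal C=\mathcal H_A=0$. Invariance then gives $\int d^4x\,(\mathcal C\,\delta N+\mathcal H_A\delta N^A)=0$. Integrating $\dot f$ and $\dot f^A$ by parts yields $\dot{\mathcal C}$ and $\dot{\mathcal H}_A$. In terms of $H[f]=\int d^3x\,(f\mathcal C+f^A\mathcal H_A)$, the outcome is
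\begin{align}
\{H[f],H[N]\}=\int d^3x\,\Big[&\,\mathcal C\left(f^i\partial_iN-N^i\partial_if\right)+\mathcal H_A[\vec f,\vec N]^A\nonumber\\
&+\mathcal H_Ah^{Aj}\left(f\partial_jN-N\partial_jf\right)\Big],\label{algebra}
\end{align}
with $f^I=-fn^I$ and $N^I=-Nn^I$. For $\kappa=0$ this is the algebra of GR. Thus $\mathcal C$, $\mathcal H_A$, and the momenta of $N$ and $N^A$ are $2(4-\kappa)$ first class constraints, and the algorithm stops. The number of degrees of freedom is $[20-4(4-\kappa)-2\kappa]/2=2+\kappa$.

In the symplectic case, write $\omega=d\mathcal A$ and let the one-form $\mathcal A$ be dynamical. This is Horndeski's vector-tensor theory\cite{Horndeski} without the Maxwell term. Noether's identity equates the divergence of the metric equation to $\omega$ times the vector equation, so the latter is redundant. By Darboux's theorem, any invertible $d\mathcal A$ can be brought locally to the prescribed $\omega$. The two theories are therefore locally equivalent. Now $\ell$ depends on $n$ only through $\omega_{\n i}$, and $\mathrm{rank}\,\Theta=3$ means that the nine velocities $\dot h_{ij}$ and $\dot{\mathcal A}_i$ can be solved for. The Hamiltonian is linear in $N$, $N^i$, and $\mathcal A_0$. The five resulting constraints are first class, by the argument that led to Eq.~\eqref{algebra}, and $9-5=4$ degrees of freedom remain. This completes the proof of the main result.

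\smallskip\noindent
(IV) \emph{Consider any theory \eqref{family} with $\phi\neq0$ and any $\Lambda$. Near each point of an open dense subset of spacetime, for generic slices and generic data on the constraint surface, there are $2\kappa$ second class constraints, $2(4-\kappa)$ first class constraints, and $2+\kappa$ degrees of freedom. The only exception is the symplectic case, which has four degrees of freedom. In particular, there are two degrees of freedom only if $\sigma=\tau=0$ and $\phi$ is locally constant, that is, only in GR.}

\smallskip
Two known cases serve as checks. A nonconstant $u$ has $\kappa=1$, and its three degrees of freedom agree with the correspondence to Brans-Dicke theory discussed in Ref.~\refcite{BON}. Taking $\sigma_{ab}$ proportional to a flat reference metric gives $\kappa=4$ and six degrees of freedom, as expected from Ref.~\refcite{dRMT}.

The counts in (II) and (IV) are local and refer to generic data. The ranks can drop on special configurations, such as highly symmetric ones, and no claim is made about the well-posedness of the evolution. Theories outside the family \eqref{family} in which $\Delta$ is singular are covered by (I), but their secondary constraints have not been analyzed here. They include the pure $t^{abcd}$ sector, and also the models in which the projections of the coefficients on one preferred foliation are held fixed. In the latter, $M_\mu=0$ for that foliation, and Eq.~\eqref{H} reduces to Bonder's density with a finite expression in place of the formal series.

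\end{document}
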